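\documentclass[11pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{THEOREM}[section]
\newtheorem{lm}[thm]{LEMMA}
\newtheorem{cor}[thm]{COROLLARY}
\newtheorem{defi}[thm]{DEFINITION}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\dd}{\,{\rm d}}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Subadditivity of the Entropy under Conservation Laws}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine exactly which subadditivity inequalities for the relative entropy, or equivalently which Brascamp--Lieb inequalities with constant one, hold for all reference measures of the form $\exp(-\sum_i V_i(A_ix))\dd x$ on $\R^n$ or $\Z^n$, where the linear maps $A_i$ are given and the convex potentials $V_i$ are arbitrary. The criterion is combinatorial, and on $\R^n$ the worst reference measures are Gaussian. In particular, independent log-concave random vectors conditioned on $k$ linear constraints satisfy subadditivity with the optimal factor $k+1$, whatever their number, dimensions and laws. The proof rests on a supermodularity property of the entropy along Schr\"odinger bridges. We deduce inequalities for random walks in convex potentials, for microcanonical ensembles, and for heat bath dynamics. Finally, by a different argument, we show that the factor $2$ found by Carlen, Lieb and Loss for the sphere is valid for all generalized Orlicz balls.
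\end{abstract}

\centerline{Mathematics Subject Classification Numbers: 26D15, 94A17, 60E15}

\section{Introduction}

Let $(\Omega,\mu)$ be a probability space. The relative entropy of a probability measure $\nu$ on $\Omega$ is
$$S(\nu|\mu)=\int_\Omega \ln\frac{{\rm d}\nu}{{\rm d}\mu}\dd\nu\ ,$$
and is $+\infty$ if $\nu$ has no density with respect to $\mu$. Given measurable maps $B_1,\dots,B_p$ on $\Omega$ and numbers $c_1,\dots,c_p\ge0$, consider the subadditivity inequality
\begin{equation}\label{sub}
\sum_{j=1}^p c_j\,S(B_j\#\nu\,|\,B_j\#\mu)\le S(\nu|\mu)\qquad\text{for all }\nu\ ,
\end{equation}
where $\#$ denotes the push--forward. Carlen and Cordero--Erausquin \cite[Theorem 2.1]{CC} proved that \eqref{sub} is equivalent to the Brascamp--Lieb type inequality
\begin{equation}\label{BL}
\int_\Omega\prod_{j=1}^p f_j(B_jx)^{c_j}\dd\mu\le\prod_{j=1}^p\left(\int_\Omega f_j(B_jx)\dd\mu\right)^{c_j}\qquad\text{for all } f_j\ge0\ .
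\end{equation}

For a first example, let $\mu$ be a product measure and let the $B_j$ be projections onto sets of coordinates. Then \eqref{sub} and \eqref{BL} hold as soon as each coordinate receives total weight at most one. These are the inequalities of Shearer \cite{CGFS} and Finner \cite{Fi}. For a second example, let $\mu$ be Gaussian and the $B_j$ linear. The theorem of Brascamp and Lieb \cite{BL,Li} then reduces \eqref{BL} to an inequality between matrices.

For a third example, let $\mu$ be the uniform measure on the sphere $S^{m-1}$. Carlen, Lieb and Loss \cite{CLL} proved that the coordinate marginals satisfy
\begin{equation}\label{sphere}
\sum_{i=1}^m S(\nu_i|\mu_i)\le 2\,S(\nu|\mu)\ ,
\end{equation}
and that the factor $2$ is optimal for every $m$. This measure describes independent Gaussian velocities conditioned on their total energy, and the fact that the conditioning costs a factor independent of $m$ is useful in kinetic theory. Extensions to blocks of coordinates, to permutations and to $\ell^p$ spheres are found in \cite{BCM,BCLM,CS}. These sharp results exploit the symmetry of the model or the special form of the single particle law. One is led to two questions:

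\medskip
\noindent{\it (1)} If $m$ independent variables are conditioned on several conservation laws, does \eqref{sphere} survive with a factor independent of $m$, and what is that factor?

\medskip
\noindent{\it (2)} More generally, let $\mu$ have density $\exp(-\sum_iV_i(A_ix))$ with the $A_i$ linear. For which linear maps $B_j$ and weights $c_j$ does \eqref{sub} hold regardless of the potentials $V_i$?

\medskip
Some hypothesis on the laws is needed. If $x_1,\dots,x_m\in\{0,1\}$ are conditioned on the single constraint $x_1+\dots+x_{m-1}=(m-1)x_m$, they all coincide, and the factor is $m$. We shall assume that the potentials are convex, and nothing more. In particular, hard walls are allowed.

The answer involves the \emph{elementary vectors} of the family $(A_i)$. When the $A_i$ are linear forms on $\R^n$, these are the nonzero vectors $r$ for which the set $\{i:A_ir\ne0\}$ is minimal. Our basic result is the following:

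\medskip
{\it On $\R^n$, and also on $\Z^n$, the inequalities \eqref{sub} and \eqref{BL} hold for all convex potentials if and only if $\sum_{j:B_jr\ne0}c_j\le1$ for every elementary vector $r$. Consequently, for independent log-concave random vectors conditioned on $k$ linear constraints, \eqref{sphere} holds with the factor $k+1$ in place of $2$, and this factor is optimal.}

\medskip
On $\R^n$, the condition is already forced by Gaussian reference measures. Thus there is a counterpart to the theorem of Brascamp and Lieb in which it is the reference measure, and not only the trial functions, that may be taken to be Gaussian.

The closest earlier work known to us is that of Caputo and Salez \cite{CS}, who derive \eqref{sub} from $W_\infty$ contraction properties of the conditional laws. For scalar variables and one constraint, such a contraction is supplied by Efron's monotonicity theorem \cite{Ef}, so that this case is within reach of their method. With two or more constraints this monotonicity is lost, and we proceed differently. We couple $\mu$ with $\nu$, split the displacement into elementary pieces, and compare the free energies of the points reached by using only some of the pieces. For pieces that are single coordinates, a comparison of this type was made by Ascolani, Lavenant and Zanella \cite{ALZ}, who used Knothe's map to study the Gibbs sampler for smooth, strongly convex potentials. Our pieces are linearly dependent, and we use a Schr\"odinger bridge instead.

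The paper is organized as follows. Section 2 contains the supermodularity property of the entropy on which the argument rests. In Section 3 we prove the characterization stated above, and in Section 4 we draw its consequences for constrained systems. Section 5 treats one convex, nonlinear constraint. We do not determine the cases of equality. Nor does our main theorem contain \eqref{sphere} itself, since the square of a single Gaussian variable is not log-concave.

\section{Supermodularity of the entropy along a bridge}

From now on, $G$ is either $\R^n$ with Lebesgue measure or $\Z^n$ with counting measure, and $\dd x$ denotes this measure. As in \cite{CC}, the entropy of a random vector $X$ with density $f$ is
$$S(X)=\int f\ln f\dd x\ ,$$
which is the opposite of Shannon's entropy. We put $S(X)=+\infty$ if $X$ has no density. The entropy is finite if the density is bounded and $X$ has a finite first moment. With this sign, strong subadditivity reads
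\begin{equation}\label{ssa}
S(U,W_1)+S(U,W_2)\le S(U,W_1,W_2)+S(U)\ ,
\end{equation}
provided that the entropies are finite. Equality holds when $W_1$ and $W_2$ are conditionally independent given $U$.

Fix a norm $\|\cdot\|$ on $\R^n$. Let $F_1,\dots,F_N$ be intersections of $G$ with linear subspaces, each carrying its own Lebesgue or counting measure. We assume that
\begin{equation}\label{hyp}
\text{every $x\in G$ can be written as } x=\sum_{l=1}^N\xi_l\quad\text{with}\quad\xi_l\in F_l\ ,\quad\sum_{l=1}^N\|\xi_l\|=\|x\|\ .
\end{equation}
Write $[N]=\{1,\dots,N\}$. A \emph{fractional partition} is a family of numbers $w_T\ge0$, indexed by the subsets $T$ of $[N]$, such that $\sum_{T\ni l}w_T=1$ for every $l$. Given a random element $(Y,\xi_1,\dots,\xi_N)$ of $G\times F_1\times\dots\times F_N$, we use the notation
$$\xi_T=(\xi_l)_{l\in T}\ ,\qquad Z_T=Y+\sum_{l\in T}\xi_l\ ,\qquad X=Z_{[N]}\ .$$

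\begin{thm}\label{bridge}
Assume \eqref{hyp}, and let $\rho_0$ and $\rho_1$ be bounded probability densities on $G$ with bounded supports. There is a random element $(Y,\xi_1,\dots,\xi_N)$ such that $Y$ has density $\rho_0$, $X$ has density $\rho_1$,
\begin{equation}\label{geod}
\sum_{l=1}^N\|\xi_l\|=\|X-Y\|\qquad\text{almost surely,}
\end{equation}
and for every fractional partition $w$,
\begin{equation}\label{frac}
\sum_{T:w_T>0}w_T\,\big(S(Z_T)-S(Y)\big)\le S(X)-S(Y)\ .
\end{equation}
\end{thm}

The proof depends on the following lemma. Recall that a set function $\phi$ is supermodular if $\phi(T)+\phi(T')\le\phi(T\cup T')+\phi(T\cap T')$ for all $T,T'$.

\begin{lm}\label{super}
Let $\epsilon>0$, and suppose that $(Y,\xi_1,\dots,\xi_N)$ has the density
\begin{equation}\label{dens}
g(y)\,f\Big(y+\sum_{l=1}^N\xi_l\Big)\prod_{l=1}^Ne^{-\|\xi_l\|/\epsilon}\ ,
\end{equation}
where $f,g\ge0$ are bounded and have bounded supports. Then $T\mapsto S(Z_T)$ is finite and supermodular, and \eqref{frac} holds.
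\end{lm}

\noindent{\bf Proof:} For any sets $T,T'$, the vector $(Z_T,\xi_{T'})$ has a bounded density and a finite first moment, so all the entropies below are finite. The change of variables $y\mapsto z=y+\sum_{l\in T}\xi_l$ preserves the measure, and in the new variables \eqref{dens} becomes
$$\Big[g\Big(z-\sum_{l\in T}\xi_l\Big)\prod_{l\in T}e^{-\|\xi_l\|/\epsilon}\Big]\ \Big[f\Big(z+\sum_{l\notin T}\xi_l\Big)\prod_{l\notin T}e^{-\|\xi_l\|/\epsilon}\Big]\ .$$
Hence $\xi_T$ and $\xi_{T^c}$ are conditionally independent given $Z_T$. By the case of equality in \eqref{ssa},
$$S(Z_T)=S(Z_T,\xi_T)+S(Z_T,\xi_{T^c})-S(Z_T,\xi_{[N]})\ .$$
A measure preserving change of variables in each term on the right gives
\begin{equation}\label{key}
S(Z_T)=S(Y,\xi_T)+S(X,\xi_{T^c})-S(Y,\xi_{[N]})\ .
\end{equation}
The last term does not depend on $T$. By \eqref{ssa}, both $T\mapsto S(Y,\xi_T)$ and $T\mapsto S(X,\xi_T)$ are supermodular, and supermodularity is preserved when $T$ is replaced by $T^c$. Thus $\phi(T):=S(Z_T)$ is supermodular.

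It follows that
$$\phi(T)-\phi(\emptyset)=\sum_{l\in T}\big(\phi(T\cap[l])-\phi(T\cap[l-1])\big)\le\sum_{l\in T}\big(\phi([l])-\phi([l-1])\big)\ .$$
Multiply by $w_T$ and sum over $T$. Each $l$ receives total weight one, so the right side telescopes to $S(X)-S(Y)$. \qed

\medskip
To prescribe the laws of $Y$ and $X$, we use the solvability of Schr\"odinger's system, in the following form due to Beurling \cite{Be}. Let $\pi_0$ and $\pi_1$ be probability measures on compact metric spaces, and let $k(y,x)$ be continuous and strictly positive on the product. Then there are bounded functions $a,b\ge0$ such that $a(y)k(y,x)b(x)\dd\pi_0(y)\dd\pi_1(x)$ has marginals $\pi_0$ and $\pi_1$.

\medskip
\noindent{\bf Proof of Theorem \ref{bridge}:} Let $\sigma(\xi)=\sum_l\xi_l$. By \eqref{hyp}, $\sigma$ maps $\prod_lF_l$ onto $G$. Let $K$ be the density of the push--forward of $\prod_le^{-\|\xi_l\|/\epsilon}\dd\xi_l$ under $\sigma$. It is strictly positive. It is also continuous: when $G=\R^n$ and $\tau$ is a linear right inverse of $\sigma$, $K(x)$ is a constant multiple of
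$$\int_{\ker\sigma}\exp\Big(-\frac1\epsilon\sum_l\|(\tau x+z)_l\|\Big)\dd z\ ,$$
whose logarithm is a Lipschitz function of $x$.

Apply Beurling's theorem to $k(y,x)=K(x-y)$ on the closed supports of $\rho_0$ and $\rho_1$, and put $g=a\rho_0$ and $f=b\rho_1$. Then \eqref{dens} is a probability density, under which $(Y,X)$ has the density $g(y)K(x-y)f(x)$. Thus $Y$ and $X$ have the required laws, and \eqref{frac} holds by Lemma \ref{super}. We indicate the dependence on $\epsilon$ by a superscript, and let $\epsilon\to0$ to obtain \eqref{geod}.

Consider the excess length
$$\eta(\xi)=\sum_l\|\xi_l\|-\|\sigma(\xi)\|\ge0\ .$$
Given $(Y^\epsilon,X^\epsilon)$, the vector $\xi^\epsilon$ has density proportional to $e^{-\eta/\epsilon}$ on the fiber $\sigma^{-1}(X^\epsilon-Y^\epsilon)$. By \eqref{hyp}, $\eta$ vanishes at some point of each fiber. We claim that
\begin{equation}\label{excess}
\lim_{\epsilon\to0}\E\,\eta(\xi^\epsilon)=0\ .
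\end{equation}
If $G=\Z^n$, only finitely many fibers occur. On each of them $\sum e^{-\eta/\epsilon}\ge1$, while $\sum\eta e^{-\eta/\epsilon}\to0$ by dominated convergence. If $G=\R^n$, each fiber is an affine space of dimension $q=\dim\ker\sigma$, on which $\eta$ is convex. Placing the origin at a zero of $\eta$, we have $\eta(z/2)\le\eta(z)/2$, and so
$$\int e^{-\eta(z)/(2\epsilon)}\dd z\le\int e^{-\eta(z/2)/\epsilon}\dd z=2^q\int e^{-\eta(z)/\epsilon}\dd z\ .$$
Hence $\E\,e^{\eta(\xi^\epsilon)/(2\epsilon)}\le2^q$, and Jensen's inequality gives $\E\,\eta(\xi^\epsilon)\le2q\epsilon\ln2$. This proves \eqref{excess}.

Since the supports of $\rho_0$ and $\rho_1$ are bounded, there is a constant $R$ such that
\begin{equation}\label{tight}
\|Y^\epsilon\|+\sum_l\|\xi_l^\epsilon\|\le R+\eta(\xi^\epsilon)\ .
\end{equation}
Along a sequence $\epsilon\to0$, the vectors $(Y^\epsilon,\xi^\epsilon)$ therefore converge in law to some $(Y,\xi)$. In the limit, $Y$ and $X$ still have densities $\rho_0$ and $\rho_1$, and $\E\,\eta(\xi)=0$, which is \eqref{geod}.

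By \eqref{excess} and \eqref{tight}, $\E\|Z^\epsilon_T\|\to\E\|Z_T\|$. Now $S(Z)+\E\|Z\|$ is, up to an additive constant, the relative entropy of the law of $Z$ with respect to the probability measure proportional to $e^{-\|x\|}\dd x$. It is therefore bounded below and weakly lower semicontinuous. Consequently $-\infty<S(Z_T)\le\liminf S(Z_T^\epsilon)$ for every $T$, and \eqref{frac} passes to the limit. \qed

\medskip
\noindent{\bf Remark:} If the factor $f$ is absent from \eqref{dens}, the summands are independent, and supermodularity is the known inequality for the entropy of sums \cite{KV,Ma}. The point of Lemma \ref{super} is that this survives an arbitrary reweighting of the total sum. For $F_1=\dots=F_N=G$, the lemma is a discrete time analog of the convexity of the entropy along displacement and entropic interpolations \cite{Mc,Le}. Bridges at zero temperature were used on graphs by Samson \cite{Sa}, and entropic forms of the four functions theorem, which are in a similar spirit, appear in \cite{GRST,MMR}.

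\section{The subadditivity inequality for convex potentials}

Let $A_i:\R^n\to\R^{d_i}$, $i\le m$, be linear maps with $\bigcap_i\ker A_i=\{0\}$. Denote by $\LL(A)$ the class of probability measures on $G$ of the form
\begin{equation}\label{class}
\dd\mu=e^{-V(x)}\dd x\ ,\qquad V(x)=\sum_{i=1}^mV_i(A_ix)\ ,
\end{equation}
where each $V_i:\R^{d_i}\to\R\cup\{+\infty\}$ is convex and lower semicontinuous.

\begin{defi}[Elementary vectors]
Write $\xi\sqsubseteq x$ if $A_i\xi$ lies on the segment $[0,A_ix]$ for every $i$. A nonzero vector $r\in G$ is \emph{elementary} if every $\xi\in G$ with $\xi\sqsubseteq r$ is a real multiple of $r$. The \emph{support} of $r$ is the set $\{i:A_ir\ne0\}$.
\end{defi}

When all $d_i=1$, these are the elementary vectors, or circuits, of Rockafellar \cite{Ro} if $G=\R^n$. If $G=\Z^n$, they are, up to multiples, the elements of the Graver basis \cite{Gr}.

\begin{thm}\label{main}
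Let $B_1,\dots,B_p$ be linear maps defined on $\R^n$, and let $c_1,\dots,c_p\ge0$. The following assertions are equivalent:
\begin{enumerate}
\item The subadditivity inequality \eqref{sub} holds for every $\mu\in\LL(A)$.
\item The Brascamp--Lieb inequality \eqref{BL} holds for every $\mu\in\LL(A)$.
\item For every elementary vector $r$,
\begin{equation}\label{cond}
\sum_{j\,:\,B_jr\ne0}c_j\le1\ .
\end{equation}
\end{enumerate}
Moreover, if $G=\R^n$ and \eqref{cond} fails for some elementary $r$, there is a Gaussian $\mu\in\LL(A)$ for which \eqref{sub} fails even if an arbitrary constant is added to its right side.
\end{thm}

By homogeneity in the $c_j$, the theorem says that the least $\kappa$ such that
\begin{equation}\label{kappa}
\sum_{j=1}^pc_j\,S(B_j\#\nu\,|\,B_j\#\mu)\le\kappa\,S(\nu|\mu)\qquad\text{for all $\mu\in\LL(A)$ and all $\nu$}
\end{equation}
is the maximum of the left side of \eqref{cond} over all elementary $r$.

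The equivalence of the first two assertions is the duality of \cite{CC} recalled in the introduction. The rest of the proof is carried out in three steps:

\medskip
\noindent{\it Step 1:} We decompose every vector into elementary ones, without cancellation.

\noindent{\it Step 2:} We show that \eqref{cond} is necessary, using measures concentrated near a line.

\noindent{\it Step 3:} We apply Theorem \ref{bridge} to show that \eqref{cond} is sufficient.

\medskip
We begin with the first step. Equip $\R^n$ with the norm
$$\|x\|=\sum_{i=1}^m|A_ix|\ ,$$
where $|\cdot|$ is the Euclidean norm. Call a decomposition $x=\sum_l\xi_l$ \emph{conformal} if $\sum_l\|\xi_l\|=\|x\|$. By the case of equality in the Euclidean triangle inequality, this means that
\begin{equation}\label{theta}
A_i\xi_l=\theta_{il}\,A_ix\qquad\text{for some numbers }\theta_{il}\ge0\text{ with }\sum_l\theta_{il}=1\ .
\end{equation}
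A conformal decomposition remains conformal if terms are grouped, or if they are themselves decomposed conformally. Put
$$L(x)=\{z\in\R^n\ :\ A_iz\in\R\,A_ix\ \text{ for all } i\}\ .$$

\begin{lm}\label{decomp}
Every nonzero $x\in G$ is a conformal sum of finitely many elementary vectors. If $G=\R^n$, a nonzero vector $r$ is elementary if and only if $L(r)=\R r$.
\end{lm}

\noindent{\bf Proof:} Let $G=\Z^n$. If $x\ne0$ is not elementary, there is a lattice vector $\xi\sqsubseteq x$ other than $0$ and $x$. Then $x=\xi+(x-\xi)$ is conformal and both terms have smaller norm. Since only finitely many lattice vectors have norm less than $\|x\|$, we conclude by induction.

Let $G=\R^n$. If $\xi\sqsubseteq x$ then $\xi\in L(x)$, so $x\neq 0$ is elementary when $L(x)=\R x$. Otherwise, take $z\in L(x)\setminus\R x$, and write $A_iz=t_iA_ix$ for $i$ in the support of $x$. The $t_i$ are not all equal, because $\bigcap_i\ker A_i=\{0\}$. The vector
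$$\xi=\frac{z-(\min t_i)\,x}{\max t_i-\min t_i}$$
satisfies $\xi\sqsubseteq x$ and is not a multiple of $x$, so $x$ is not elementary. Moreover, $x=\xi+(x-\xi)$ is conformal, and both terms have strictly smaller support than $x$. We conclude by induction on the size of the support. \qed

\medskip
We turn to the second step.

\begin{lm}\label{nec}
If \eqref{cond} fails for an elementary vector $r$, then \eqref{sub} fails for some $\mu\in\LL(A)$. If $G=\R^n$, one can take $\mu$ to be Gaussian, and then no additive constant restores \eqref{sub}.
\end{lm}

\noindent{\bf Proof:} If $G=\Z^n$, let $V_i$ be constant on the segment $[0,A_ir]$ and $+\infty$ elsewhere. Then $\mu$ is uniform on a finite subset of $\R r$ containing $0$ and $r$. Each $B_j$ with $B_jr\ne0$ is injective on this set, so \eqref{sub} fails for $\nu=\delta_0$.

If $G=\R^n$, define the quadratic forms
$$Q(x)=\sum_i|A_ix|^2\ ,\qquad Q'(x)=\sum_i{\rm dist}(A_ix,\R A_ir)^2\ .$$
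The Gaussian measure $\mu_t$ with density proportional to $e^{-Q-tQ'}$ belongs to $\LL(A)$. Let $\nu_t$ be its translate by $r$. Since $Q'(r)=0$, we have $S(\nu_t|\mu_t)=Q(r)$.

By Lemma \ref{decomp}, $Q'$ vanishes exactly on $\R r$. As $t\to\infty$, $\mu_t$ therefore converges weakly to the Gaussian measure $\mu_\infty$ on $\R r$ with density proportional to $e^{-Q}$, and $\nu_t$ converges to its translate $\nu_\infty$. If $B_jr\ne0$, then $B_j$ is injective on $\R r$, and the joint lower semicontinuity of the relative entropy gives
$$\liminf_{t\to\infty}S(B_j\#\nu_t\,|\,B_j\#\mu_t)\ge S(\nu_\infty|\mu_\infty)=Q(r)\ .$$
Thus \eqref{sub} fails for $\mu_t$ and $\nu_t$ when $t$ is large. Translating by $\lambda r$ instead of $r$ multiplies both sides of \eqref{sub} by $\lambda^2$, which proves the last statement. \qed

\medskip
We can now carry out the third step.

\medskip
\noindent{\bf Proof of Theorem \ref{main}:} It remains to deduce \eqref{sub} from \eqref{cond}. Let $J_1,\dots,J_N$ be all the subsets $J$ of $[p]$ such that $\sum_{j\in J}c_j\le1$, and put
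$$F_l=\{x\in G\ :\ B_jx=0\ \text{ for all } j\notin J_l\}\ .$$
By \eqref{cond}, every elementary vector belongs to some $F_l$. Grouping the terms of the decomposition in Lemma \ref{decomp}, we see that \eqref{hyp} holds.

For $j\le p$, let $T_j=\{l:j\in J_l\}$. Give the weight $c_j$ to $T_j$, and the weight $1-\sum_{j\in J_l}c_j$ to the singleton $\{l\}$, adding the weights of sets that coincide. This defines a fractional partition $w$ of $[N]$. Let $W=\sum_Tw_T$.

Fix $\mu\in\LL(A)$, and let $\Lambda_R=\{x\in G:|x|\le R,\ V(x)\le R\}$, so that $\mu(\Lambda_R)\to1$ as $R\to\infty$. Each $V_i$ is bounded below on bounded sets. Hence each $V_i\circ A_i$ is bounded on $\Lambda_R$. Assume first that $\nu$ has a bounded density with respect to $\mu$ and is carried by some $\Lambda_{R_0}$. For large $R\ge R_0$, apply Theorem \ref{bridge}, taking for $\rho_1$ the density of $\nu$ and for $\rho_0$ the density of $\mu$ conditioned on $\Lambda_R$.

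By \eqref{geod}, the decomposition $X-Y=\sum_l\xi_l$ is almost surely conformal. With the numbers $\theta_{il}$ from \eqref{theta}, and $\theta_{iT}=\sum_{l\in T}\theta_{il}\in[0,1]$, we have
$$A_iZ_T=(1-\theta_{iT})A_iY+\theta_{iT}A_iX\ .$$
In particular $V(Z_T)$ is bounded, and by convexity,
$$V_i(A_iZ_T)-V_i(A_iY)\le\theta_{iT}\,\big(V_i(A_iX)-V_i(A_iY)\big)\ .$$
Since $\sum_Tw_T\theta_{iT}=\sum_l\theta_{il}=1$, summation over $T$ and $i$ gives
\begin{equation}\label{energy}
\sum_Tw_T\big(V(Z_T)-V(Y)\big)\le V(X)-V(Y)\ .
\end{equation}

Let $\nu_T$ be the law of $Z_T$, so that $S(\nu_T|\mu)=S(Z_T)+\E\,V(Z_T)$. The relative entropy of the law of $Y$ with respect to $\mu$ is $-\ln\mu(\Lambda_R)$. Adding the expectation of \eqref{energy} to \eqref{frac}, we obtain
\begin{equation}\label{free}
\sum_{T:w_T>0}w_T\,S(\nu_T|\mu)\le S(\nu|\mu)-(W-1)\ln\mu(\Lambda_R)\ .
\end{equation}

If $l\notin T_j$, then $B_j\xi_l=0$. Therefore $B_jZ_{T_j}=B_jX$. Since push--forward does not increase the relative entropy,
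$$S(B_j\#\nu\,|\,B_j\#\mu)=S(B_j\#\nu_{T_j}\,|\,B_j\#\mu)\le S(\nu_{T_j}|\mu)\ .$$
The contributions of the singletons to \eqref{free} are nonnegative. Discarding them, we find
$$\sum_{j=1}^pc_j\,S(B_j\#\nu\,|\,B_j\#\mu)\le S(\nu|\mu)-(W-1)\ln\mu(\Lambda_R)\ .$$
As $W$ does not depend on $R$, letting $R\to\infty$ yields \eqref{sub}.

Finally, let $\nu$ be any probability measure with $S(\nu|\mu)<\infty$, and let $\nu^R$ be $\nu$ conditioned on $\Lambda_R\cap\{{\rm d}\nu/{\rm d}\mu\le R\}$. We have proved \eqref{sub} for $\nu^R$. As $R\to\infty$, $\nu^R\to\nu$ in total variation, and $S(\nu^R|\mu)\to S(\nu|\mu)$ by dominated convergence. The left side of \eqref{sub} is lower semicontinuous, so \eqref{sub} holds for $\nu$. \qed

\section{Consequences for constrained systems}

The first consequence answers question {\it (1)}. For a measure on $\R^{d_1}\times\dots\times\R^{d_m}$, a subscript $I\subset[m]$ denotes the marginal on the factors indexed by $I$.

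\begin{cor}\label{codim}
Let $H$ be an affine subspace of codimension $k$ in $\R^{d_1}\times\dots\times\R^{d_m}$. Let $\mu$ be a probability measure on $H$ with density $\exp(-\sum_iV_i(x_i))$, the $V_i$ being convex and lower semicontinuous. Then for all weights $c_I\ge0$ and all $\nu$,
\begin{equation}\label{shearer}
\sum_{I\subset[m]}c_I\,S(\nu_I|\mu_I)\le\Big(\max_{|C|\le k+1}\ \sum_{I\cap C\ne\emptyset}c_I\Big)\,S(\nu|\mu)\ .
\end{equation}
In particular,
\begin{equation}\label{kplus}
\sum_{i=1}^mS(\nu_i|\mu_i)\le(k+1)\,S(\nu|\mu)\qquad\text{and}\qquad\int\prod_{i=1}^m|f_i(x_i)|\dd\mu\le\prod_{i=1}^m\|f_i\|_{L^{k+1}(\mu_i)}\ .
\end{equation}
If all $d_i=1$, $m>k$, and $H=\{x:Mx=b\}$ for a $k\times m$ matrix $M$ with no vanishing $k\times k$ minor, then no smaller constant in \eqref{shearer} is valid for all convex potentials.
\end{cor}

\noindent{\bf Proof:} Translating the potentials, we may assume that $H$ is a linear subspace. Identify it with $\R^n$, and let $A_ix=x_i$ and $B_Ix=(x_i)_{i\in I}$. If $r$ has support $C$, then $L(r)$ is the intersection of $H$ with the $|C|$-dimensional space $\bigoplus_{i\in C}\R r_i$. Hence $\dim L(r)\ge|C|-k$. By Lemma \ref{decomp}, the support of an elementary vector has at most $k+1$ elements, and \eqref{shearer} follows from \eqref{kappa}. Under the hypothesis on the minors, the vectors of $\ker M$ supported in a given set $C$ of size $k+1$ form a line, and the nonzero ones have support exactly $C$. They are elementary, which proves the last statement. \qed

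\medskip
\noindent{\bf Remark:} For $k=0$, \eqref{shearer} is Shearer's inequality. For $k=1$, the constant is the one obtained for spheres and permutations in \cite{BCLM,CS}. Corollary \ref{codim} applies to the uniform measure on any polytope of dimension $n$ with $m$ facets, with $k=m-n$, the variables being the distances to the facet hyperplanes. It also applies to independent log-concave vectors coupled by any convex interaction $V_0(\sum_iM_ix_i)$ of rank $k$: adjoin the variable $x_0=\sum_iM_ix_i$.

The second inequality in \eqref{kplus} lets one bound exponential moments as for independent variables. For instance, if $0\le\phi_i\le1$, it combines with Hoeffding's lemma and Markov's inequality to give, for $t>0$,
$$\mu\Big\{\sum_{i=1}^m\Big(\phi_i(x_i)-\int\phi_i\dd\mu_i\Big)\ge t\Big\}\le\exp\Big(-\frac{2t^2}{(k+1)m}\Big)\ .$$

\medskip
The factor can stay bounded when the number of constraints does not. A family of sets is \emph{laminar} if any two of its members are either disjoint or nested.

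\begin{cor}\label{laminar}
Let $\mathcal F$ be a laminar family of nonempty subsets of $[m]$ containing the singletons. Let $\mu$ be a probability measure on $\R^m$ or $\Z^m$ with density $\exp\big(-\sum_{I\in\mathcal F}V_I(\sum_{i\in I}x_i)\big)$, the $V_I$ being convex and lower semicontinuous. Then \eqref{shearer} holds with $k=1$. In particular, $\sum_iS(\nu_i|\mu_i)\le2S(\nu|\mu)$.
\end{cor}

\noindent{\bf Proof:} Order $\mathcal F$ by inclusion and add a root above its maximal members. This gives a tree whose leaves are the singletons. A vector $r$ defines a flow on the tree, the flow from $I$ to its parent being $\sum_{i\in I}r_i$. The flow is conserved everywhere except at the leaves and the root. If $r\ne0$, follow the flow forward and backward from an edge where it is nonzero. This produces a directed path whose ends are leaves or the root. The unit flow along the path is defined by a vector $\xi$ of the form $\pm e_i$ or $e_i-e_j$. We have $t\xi\sqsubseteq r$ for small $t>0$, and for $t=1$ in the lattice case. If $r$ is elementary, it is therefore a multiple of $\xi$, and has at most two nonzero coordinates. Now apply \eqref{kappa}. \qed

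\medskip
Take $\mathcal F$ to consist of the singletons and the initial segments of $[m]$. We find that the increments of a random walk with log-concave steps satisfy \eqref{sphere} when the walk is subjected to arbitrary time dependent convex potentials, for example when it is conditioned to stay between two given curves.

The next consequence concerns the conservation of energy, which is a nonlinear constraint.

\begin{cor}\label{micro}
Consider $m$ particles with positions $q_i$ and momenta $p_i$ in $\R^d$, $d\ge2$, and energies $h_i=|p_i|^2/2+U_i(q_i)$. Assume that the $U_i$ are convex and tend to infinity at infinity. For $E>\sum_i\min U_i$, let $\mu$ be the microcanonical probability measure, proportional to $\delta(E-\sum_ih_i)\prod_i\dd q_i\dd p_i$. Then its single particle marginals satisfy $\sum_iS(\nu_i|\mu_i)\le2S(\nu|\mu)$ for all $\nu$.
\end{cor}

\noindent{\bf Proof:} Let $x_i=(q_i,s_i,g_i)\in\R^d\times\R\times\R^d$. On the hyperplane $\sum_is_i=E$, consider the probability density proportional to
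$$\prod_{i=1}^m\big(s_i-U_i(q_i)\big)^{d/2-1}\,1_{\{s_i\ge U_i(q_i)\}}\,e^{-|g_i|^2/2}\ .$$
Each factor is log-concave because $d\ge2$. Thus \eqref{kplus} holds with $k=1$. Put $p_i=\sqrt{2(s_i-U_i(q_i))}\,g_i/|g_i|$. Polar coordinates in each $p_i$ show that $(q_i,p_i)_{i\le m}$ has law $\mu$. Since $(q_i,p_i)$ is a function of $x_i$ alone, the second inequality in \eqref{kplus} holds for $\mu$, and duality gives the first. \qed

\medskip
Finally, we interpret Theorem \ref{main} dynamically. Let $E_1,\dots,E_p$ be linear subspaces of $\R^n$, and let $P_j$ be the Markov kernel that resamples $x$ from $\mu$ conditioned on $x+E_j$. Given a probability vector $(\alpha_j)$, the \emph{heat bath} chain is $P=\sum_j\alpha_jP_j$.

\begin{cor}\label{heat}
Let $\gamma$ be the minimum of $\sum_{j:r\in E_j}\alpha_j$ over all elementary vectors $r$. For every $\mu\in\LL(A)$ and every $\nu$,
$$S(\nu P|\mu)\le\sum_{j=1}^p\alpha_j\,S(\nu P_j|\mu)\le(1-\gamma)\,S(\nu|\mu)\ .$$
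No smaller factor in the second inequality is valid for all $\mu\in\LL(A)$.
\end{cor}

\noindent{\bf Proof:} The first inequality is the convexity of the relative entropy. If $B_j$ is a linear map with kernel $E_j$, then $S(\nu P_j|\mu)=S(B_j\#\nu\,|\,B_j\#\mu)$, and the rest is \eqref{kappa}. \qed

\medskip
For example, in the setting of Corollary \ref{codim} with $m>k$, resampling $k+1$ uniformly chosen variables contracts the entropy at rate at least $1/\binom m{k+1}$, however ill conditioned the measure is. On the fibers $\{x\in\Z_{\ge0}^m:Mx=b\}$ of an integer matrix, resampling along a uniformly chosen Graver direction contracts the entropy at a rate at least the reciprocal of the number of such directions. This holds for every $b$ and all log-concave product weights. These chains go back to Diaconis and Sturmfels \cite{DS}, and spectral bounds for the uniform measure, under additional hypotheses, were given by Stanley and Windisch \cite{SW}.

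\section{Subadditivity under a convex constraint}

In Corollary \ref{micro}, the kinetic energy served to make the constraint linear. For a single inequality constraint, this device can be dispensed with.

\begin{thm}\label{orlicz}
Let $X_1,\dots,X_m$ be independent random vectors with log-concave densities, and let $\Psi_1,\dots,\Psi_m$ be nonnegative convex functions. Suppose that the event $\sum_i\Psi_i(X_i)\le E$ has positive probability, and let $\mu$ be the law of $(X_1,\dots,X_m)$ conditioned on it. Then for all $\nu$,
$$\sum_{i=1}^mS(\nu_i|\mu_i)\le2\,S(\nu|\mu)\ .$$
\end{thm}

This includes the uniform measure on every generalized Orlicz ball $\{\sum_i\Psi_i(x_i)\le E\}$. The factor $2$ cannot be lowered uniformly in $m$. Indeed, let $\mu$ be uniform on $\{x\in\R_+^m:\sum_ix_i\le1\}$, and let $\nu$ be $\mu$ conditioned on $x_1\ge1-\epsilon$. Then $S(\nu|\mu)=S(\nu_1|\mu_1)=m\ln(1/\epsilon)$, while $S(\nu_i|\mu_i)\ge\ln(1/(m\epsilon))$ for $i\ge2$. Letting $\epsilon\to0$ shows that the factor is at least $2-1/m$.

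We shall use the Lipschitz contraction method of Caputo and Salez \cite{CS}. What has to be supplied is a monotone coupling. Efron's theorem \cite{Ef} does not apply, because the variables $s_i=\Psi_i(X_i)$ need not have log-concave densities. However, for every $I\subset[m]$, the distribution function
$$\Phi_I(u)=\PP\Big(\sum_{i\in I}s_i\le u\Big)$$
is log-concave by Pr\'ekopa's theorem \cite{Pr}, and this is enough. When $\Phi_I(u)>0$, let $\pi_{I,u}$ be the law of $(s_i)_{i\in I}$ conditioned on $\sum_{i\in I}s_i\le u$. The next lemma is related to the negative association of Orlicz balls proved by Pilipczuk and Wojtaszczyk \cite{PW}.

\begin{lm}\label{efron}
If $\Phi_I(u)>0$ and $\delta\ge0$, there is a coupling of $t\sim\pi_{I,u}$ and $t'\sim\pi_{I,u+\delta}$ such that $t_i\le t_i'$ for all $i\in I$, and $\sum_{i\in I}(t'_i-t_i)\le\delta$.
\end{lm}

\noindent{\bf Proof:} We argue by induction on $|I|$, the case $I=\emptyset$ being trivial. Fix $i\in I$, and write $F=\Phi_{\{i\}}$ and $\Phi=\Phi_{I\setminus\{i\}}$. The laws of $t_i$ and $t'_i$ are proportional to $\Phi(u-v)\dd F(v)$ and $\Phi(u+\delta-v)\dd F(v)$. By the log-concavity of $\Phi$,
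$$\Phi(u+\delta-v')\,\Phi(u-v)\ge\Phi(u+\delta-v)\,\Phi(u-v')\qquad\text{for } v\le v'\ .$$
Hence $t_i$ is stochastically smaller than $t_i'$.

We claim that $t'_i-\delta$ is stochastically smaller than $t_i$, that is,
\begin{equation}\label{claim}
\PP(t'_i-\delta\le v_0)\ge\PP(t_i\le v_0)\qquad\text{for all } v_0\ .
\end{equation}
We may assume that $F(v_0)>0$. Write $\Phi(u-v)=\PP(\tau\ge v)$, where $\tau=u-\sum_{l\in I\setminus\{i\}}s_l$. By Fubini's theorem, $\PP(t_i\le v_0)=a/(a+b)$, where
$$a=\E\,F(\min(\tau,v_0))\ ,\qquad b=\E\,F(\max(\tau,v_0))-F(v_0)\ .$$
The law of $t'_i-\delta$ is proportional to $\Phi(u-v)\dd F_\delta(v)$, where $F_\delta(v)=F(v+\delta)$. So the left side of \eqref{claim} is $a'/(a'+b')$, where $a'$ and $b'$ are given by the same formulas with $F_\delta$ in place of $F$. Let $\lambda=F_\delta(v_0)/F(v_0)$. By the log-concavity of $F$, we have $F_\delta\ge\lambda F$ on $(-\infty,v_0]$ and $F_\delta\le\lambda F$ on $[v_0,\infty)$. Thus $a'\ge\lambda a$ and $b'\le\lambda b$, which proves \eqref{claim}.

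The quantile coupling therefore satisfies $t_i\le t_i'\le t_i+\delta$. Given $t_i$ and $t_i'$, the remaining coordinates must have the laws $\pi_{I\setminus\{i\},u-t_i}$ and $\pi_{I\setminus\{i\},u+\delta-t'_i}$. The two levels differ by $\delta-(t_i'-t_i)\ge0$, and we couple these laws by the induction hypothesis. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{orlicz}:} By duality, it suffices to prove \eqref{BL} for the coordinate maps with all weights equal to $1/2$. Under $\mu$, given $(s_1,\dots,s_m)$, the $X_i$ are independent, and the law of $X_i$ depends only on $s_i$. Since $\E[f_i^{1/2}|s_i]\le\E[f_i|s_i]^{1/2}$, we need only consider functions of the $s_i$. Their joint law is $\pi=\pi_{[m],E}$, which is carried by $[0,E]^m$. Denote its marginals by $\pi_i$.

Fix $0<c<1/2$. For Lipschitz functions $\phi_1,\dots,\phi_m$ on $\R$, define
$$\mathcal R(\phi)=\ln\int e^{c\sum_i\phi_i(t_i)}\dd\pi-c\sum_i\ln\int e^{\phi_i}\dd\pi_i\ ,$$
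and, on the interval of those $v\geq 0$ for which $\Phi_{[m]\setminus\{i\}}(E-v)>0$, define
$$\tilde\phi_i(v)=c\,\phi_i(v)+\ln\int e^{c\sum_{l\ne i}\phi_l(t_l)}\dd\pi_{[m]\setminus\{i\},E-v}\ .$$
This interval carries $\pi_i$. If all the $\phi_l$ are $L$-Lipschitz, Lemma \ref{efron} shows that $\tilde\phi_i$ is $2cL$-Lipschitz. We extend it to $\R$ with the same Lipschitz constant.

We claim that $\mathcal R(\phi)\le\mathcal R(\tilde\phi)$. Recall that for any probability measures $\omega,\omega_0$ and bounded $\psi$,
\begin{equation}\label{gibbs}
\ln\int e^\psi\dd\omega_0\ge\int\psi\dd\omega-S(\omega|\omega_0)\ ,
\end{equation}
with equality if $\omega$ is proportional to $e^\psi\omega_0$. Let $\omega$ be the probability measure proportional to $e^{c\sum_i\phi_i}\pi$. Its marginal $\omega_i$ is proportional to $e^{\tilde\phi_i}\pi_i$. Apply \eqref{gibbs} to each term of $\mathcal R$, with $\omega$ or $\omega_i$. For $\phi$ there is equality in the first term, and for $\tilde\phi$ there is equality in all the other terms. Hence
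$$\mathcal R(\phi)\le c\sum_iS(\omega_i|\pi_i)-S(\omega|\pi)\le\mathcal R(\tilde\phi)\ ,$$
which proves the claim.

After $N$ iterations of $\phi\mapsto\tilde\phi$, the Lipschitz constants are at most $(2c)^NL$. The functional $\mathcal R$ is unchanged when constants are added to the $\phi_i$, and the variables lie in $[0,E]$. Therefore $\mathcal R$ tends to zero along the iteration, and so $\mathcal R(\phi)\le0$. Letting $c\to1/2$, we obtain \eqref{BL} for $f_i=e^{\phi_i}$. Such functions are dense among the nonnegative functions in $L^1(\pi_i)$, and Fatou's lemma gives the general case. \qed

\medskip
It is natural to ask whether the factor $k+1$ is valid for $k$ convex constraints $\sum_i\Psi_{li}(X_i)\le E_l$, $l\le k$. Neither of our two arguments settles this for $k\ge2$.

\end{document}
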